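# A Short Proof of the Generalized Győri–Lovász Theorem and the Spanning Tree Congestion Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandran, Cheung and Issac proved that every connected graph with $n$ vertices and $m$ edges has a spanning tree of congestion $O(\sqrt{mn})$, and that this order is optimal. The difficult step is the vertex-weighted Győri–Lovász theorem, which they proved by an exponential-time local search. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani recently gave a polynomial-time algorithm for it.

We prove that theorem by a short induction. It uses one graph-theoretic notion, three elementary lemmas, Hall's theorem and an exchange along a cycle, and it also gives a polynomial-time algorithm. We deduce that a spanning tree of congestion at most $3\sqrt{mn}$ can be found in polynomial time. We also prove the matching lower bound with an explicit graph, without probabilistic arguments.

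## 1 Introduction

When a connected graph $G$ is replaced by a spanning tree $\tau$, each edge of $G$ is routed along a path of $\tau$. The Spanning Tree Congestion (STC) problem asks for a tree in which no edge carries many of these paths. Chandran, Cheung and Issac [2] determined the worst case to be $\Theta(\sqrt{mn})$. Their upper bound rests on a constructive proof of a partition theorem of Chen et al. [3]. This paper gives simpler proofs of the partition theorem and of both bounds.

A vertex set is *connected* if it induces a connected subgraph. For vertex weights $w$, we write $w(X)=\sum_{v\in X}w(v)$ and $w_{\max}=\max_v w(v)$.

**Theorem 1.1 (generalized Győri–Lovász theorem).** *Let $G=(V,E)$ be a $k$-connected graph with positive vertex weights $w$. Let $t_1,\dots,t_k$ be distinct vertices, and let the targets $q_1,\dots,q_k$ satisfy $q_j\ge w(t_j)$ and $\sum_j q_j\ge w(V)$. Then $V$ has a partition into connected sets $V_1,\dots,V_k$ such that, for every $j$,*
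$$t_j\in V_j\qquad\text{and}\qquad w(V_j)<q_j+w_{\max}.$$
*For rational data, such a partition can be computed in strongly polynomial time.*

We add two remarks.

- For integer data, the conclusion is the bound $w(V_j)\le q_j+w_{\max}-1$ of [2]. That form needs integer weights; it fails, for instance, if $w_{\max}<1$ and $\sum_jq_j=w(V)$. Unit weights give the classical theorem.
- The running time covers both bounds in [2], namely $O^*(4^n)$ for $k$ parts and $O^*(2^{O((n/k)\log k)})$ for $\lfloor k/2\rfloor+1$ parts.

**The STC Problem and Our Results.** Deleting an edge $e$ from a spanning tree $\tau$ splits $V$ into two sides. The *congestion* of $e$ is the number of edges of $G$ between these sides. The congestion of $\tau$ is the maximum over its edges, and $\mathsf{STC}(G)$ is the minimum over all spanning trees.

**Theorem 1.2.** *Every connected graph with $n$ vertices and $m$ edges has a spanning tree of congestion at most $3\sqrt{mn}$, and one can be computed in polynomial time.*

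**Theorem 1.3.** *For $n\ge 12$ and $4n\le m\le n^2/2$, there is a connected graph $G$ with $3n$ vertices and between $m$ and $6m$ edges such that $\mathsf{STC}(G)\ge\frac14\sqrt{mn}$.*

In [2], the upper bound is $8\sqrt{mn}$, and the lower bound requires $m\ge 16n\log n$. The separate results of [2] on expanding and random graphs are not treated here.

**Further Related Work.** Ostrovskii [9] formulated the STC problem and found graphs with congestion $\Omega(n^{3/2})$. Löwenstein, Rautenbach and Regen [8] proved the corresponding upper bound.

The unweighted partition theorem is due to Győri [4] and Lovász [7]. The proofs in [7] and [3] are topological. Győri's proof, presented concisely by Hoyer and Thomas [6] and extended to weights in [2], optimizes lexicographically over systems of ranked cascades.

The closest work is that of Hajiaghayi et al. [5], who gave the first polynomial-time algorithm, including for weights and digraphs. Atalig et al. [1] observed that it yields congestion $8\sqrt{mn}$ in polynomial time. Our proof is a simplification of [5] and keeps its plan:

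- maintain a fractional assignment of vertices to *flow-essential* terminals;
- match the terminals to distinct neighbours;
- contract vertices into terminals.

To the best of our knowledge, cyclic reassignment and the removal of a set violating Hall's condition also come from [5], and we claim no novelty for them.

The new ingredients are a local certificate for each assignment, Lemma 3.3 on its behaviour under contraction, and the use of its size as the cost. They replace the secondary edges and the analysis of tightest minimum cuts in [5]. Our existence proof needs neither Menger's theorem nor submodularity.

**Notation.** Graphs are finite and simple. A graph is $k$-connected if it has more than $k$ vertices and remains connected after deleting any fewer than $k$ of them.

## 2 Technical Overview

To prove Theorem 1.1, we repeatedly contract a vertex into an adjacent terminal. This may destroy $k$-connectivity, so we maintain something weaker: each remaining vertex is assigned to terminals, and each assignment is certified by a vertex set called a *cell*.

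Contracting $p$ into $t$ can spoil a cell of $v$ only if it contains a smaller cell that allows $v$ to be assigned to $t$. We therefore choose the assignment with the smallest cells. If every terminal were obstructed in this way, a cyclic exchange, as in the top trading cycle argument [10], would make the cells smaller still. Hence some contraction is safe.

For the upper bound, we follow the recursion of [2], but keep one connectivity threshold throughout, which makes the analysis linear. For the lower bound, we keep the three-block layout of [9, 2] and the high-degree connecting vertices of [2]. We replace the random expanders of [2] by blocks in which some vertices are adjacent to all the others.

## 3 Generalized Győri–Lovász Theorem

In this section, the vertices of $G$ are divided into a set $T$ of *terminals* and a set $U$ of *free* vertices. For $W\subseteq U$, let $\partial W$ be the set of all vertices outside $W$, free or terminal, that have a neighbour in $W$.

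### 3.1 Key Combinatorial Notions

**Definition 3.1.** Let $v\in U$ and $t\in T$. A *$(v,t)$-cell* is a set $A\subseteq U$ such that $v\in A$, $t\in\partial A$, and
$$|\partial W|\ge|\partial A|\qquad\text{whenever } v\in W\subseteq A. \tag{1}$$

For example, if $vt$ is an edge, then $\{v\}$ is a $(v,t)$-cell. Condition (1) is a non-strict form of the familiar notion of a closest cut. One can check that a $(v,t)$-cell exists exactly when $t$ is flow-essential for $v$ in the sense of [5], but we do not use this.

**Lemma 3.2 (deletion).** *If $A$ is a $(v,s)$-cell and $D$ is a vertex set disjoint from $A\cup\{s\}$, then $A$ is a $(v,s)$-cell of $G-D$.*

*Proof.* For $W\subseteq A$ we have $\partial W\cap D\subseteq\partial A\cap D$. Thus $\partial A$ loses at least as many vertices as $\partial W$, and (1) is preserved. ∎

**Lemma 3.3 (contraction).** *Let $p$ be a free neighbour of a terminal $t$. Obtain $G'$ by contracting $pt$ into a terminal, again called $t$. Let $A$ be a $(v,s)$-cell of $G$, where $v\ne p$ and possibly $s=t$. Then either $A\setminus\{p\}$ is a $(v,s)$-cell of $G'$, or some proper subset of $A$ is a $(v,t)$-cell of $G$.*

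*Proof.* Write $\partial'$ for the boundary in $G'$. For $W\subseteq U\setminus\{p\}$, we have $|\partial'W|=|\partial W|-1$ if $p,t\in\partial W$, and $|\partial'W|=|\partial W|$ otherwise.

Suppose $p\notin A$. If the boundary of some $W\subseteq A$ contains both $p$ and $t$, then so does the boundary of $A$. Hence (1) is preserved, and $A$ is a $(v,s)$-cell of $G'$.

Suppose $p\in A$, and put $A'=A\setminus\{p\}$. Then $t\in\partial A$, so $\partial'A'\subseteq\partial A$. There are two possibilities.

- Every $W$ with $v\in W\subseteq A'$ satisfies $|\partial'W|\ge|\partial A|$. Taking $W=A'$ gives $\partial'A'=\partial A$, so $A'$ is a $(v,s)$-cell of $G'$.
- Some such $W$ satisfies $|\partial'W|<|\partial A|$. Since $|\partial W|\ge|\partial A|$ by (1), we must have $p,t\in\partial W$ and $|\partial W|=|\partial A|$. So $W$ inherits (1) from $A$ and is a $(v,t)$-cell of $G$. ∎

The last lemma handles terminals that cannot be matched to distinct free neighbours.

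**Lemma 3.4.** *Let $J\subseteq T$ be inclusion-minimal with the property that its set $P$ of free neighbours satisfies $|P|<|J|$. Then $P$ can be matched into $J$. Moreover, if $A$ is a $(v,s)$-cell with $v\notin P$, then $A\cap P=\emptyset$ and $s\notin J$.*

*Proof.* Let $\emptyset\ne Q\subseteq P$, and let $J_0$ consist of the terminals in $J$ with no neighbour in $Q$. Then $J_0\ne J$, and all free neighbours of $J_0$ lie in $P\setminus Q$. Minimality gives $|J_0|\le|P|-|Q|<|J|-|Q|$. Thus $Q$ has more than $|Q|$ neighbours in $J$, and Hall's theorem gives the matching.

Now suppose that $Q=A\cap P$ is nonempty. The set $W=A\setminus P$ contains $v$ and satisfies $\partial W\subseteq Q\cup(\partial A\setminus J)$. Since $|\partial A\cap J|>|Q|$, we get $|\partial W|<|\partial A|$, contradicting (1). Hence $A\cap P=\emptyset$. As $s$ has a neighbour in $A$, it follows that $s\notin J$. ∎

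### 3.2 Proof of Theorem 1.1

Give each terminal a *capacity* $b(t)\ge0$. A *plan* is a function $x:U\times T\to\mathbb R_{\ge0}$ such that
$$\sum_{t\in T}x(v,t)=w(v)\quad(v\in U),\qquad\sum_{v\in U}x(v,t)\le b(t)\quad(t\in T),$$
and $x(v,t)>0$ only if a $(v,t)$-cell exists. The number $w_{\max}>0$ stays fixed in the following induction.

**Proposition 3.5.** *If a plan exists, then $V$ has a partition into connected sets $V_t\ni t$, one for each $t\in T$, with $w(V_t\setminus\{t\})<b(t)+w_{\max}$.*

*Proof.* We use induction on $|V|$. If $U=\emptyset$, take singletons. Otherwise $T\neq\emptyset$, since a plan exists, and there are three cases.

**Case 1: some terminal $t$ has $b(t)=0$.** Set $V_t=\{t\}$. No weight is assigned to $t$, so by Lemma 3.2 the plan restricts to a plan of $G-t$. Apply induction.

**Case 2: all capacities are positive, and $T$ cannot be matched into $U$.** By Hall's theorem, there are sets $J$ and $P$ as in Lemma 3.4. Match $P$ into $J$. For $t\in J$, let $V_t$ consist of $t$ and its partner, if it has one. Then $w(V_t\setminus\{t\})\le w_{\max}<b(t)+w_{\max}$. By Lemmas 3.4 and 3.2, the plan restricts to a plan of $G-(J\cup P)$. Apply induction.

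**Case 3: the terminals $t\in T$ have distinct free neighbours $p_t$.** Put $c(p_t,t)=0$ for each $t$. For every other pair, let $c(v,t)$ be the least size of a $(v,t)$-cell, or $\infty$ if there is none. The plans form a nonempty polytope, so we may choose a plan $x$ minimizing $\sum c(v,t)x(v,t)$, summed over the pairs of finite cost.

We claim that some terminal $t$ satisfies
$$c(v,s)\le c(v,t)\qquad\text{whenever }x(v,s)>0. \tag{2}$$
Otherwise, for every $t$ there are $v_t$ and $s_t$ with $x(v_t,s_t)>0$ and $c(v_t,t)<c(v_t,s_t)$. The map $t\mapsto s_t$ has a cycle $C\subseteq T$. For each $t\in C$, move the same small amount $\varepsilon>0$ from $x(v_t,s_t)$ to $x(v_t,t)$. Every terminal of $C$ gains $\varepsilon$ and loses $\varepsilon$, so the result is a cheaper plan. This contradiction proves the claim.

Fix such a $t$ and put $p=p_t$. Since $c(p,t)=0<c(p,s)$ for $s\ne t$, property (2) gives $x(p,t)=w(p)$. Contract $pt$ to obtain $G'$, and decrease $b(t)$ by $w(p)$.

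We check that $x$, restricted to $U\setminus\{p\}$, is a plan of $G'$. The sum conditions are immediate. Let $x(v,s)>0$ with $v\ne p$, and let $A$ be a smallest $(v,s)$-cell of $G$. Suppose a proper subset of $A$ is a $(v,t)$-cell. Then $|A|\ge2$, so $v\ne p_s$ and
$$c(v,t)<|A|=c(v,s),$$
contradicting (2). By Lemma 3.3, therefore, $A\setminus\{p\}$ is a $(v,s)$-cell of $G'$.

Apply induction to $G'$, and add $p$ to $V_t$. This part is connected in $G$ because $pt$ is an edge. Its weight grows by $w(p)$, which is the amount removed from its capacity. ∎

**Proof of Theorem 1.1.** Put $T=\{t_1,\dots,t_k\}$, $U=V\setminus T$ and $b(t_j)=q_j-w(t_j)$.

Every nonempty $W\subseteq U$ has $|\partial W|\ge k$, because $\partial W$ either contains $T$ or is a vertex cut. In particular $\partial U=T$, and $U$ is a $(v,t)$-cell for every pair $(v,t)$. Since $\sum_s b(s)\ge w(U)>0$, the formula
$$x(v,t)=\frac{w(v)\,b(t)}{\sum_s b(s)}$$
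defines a plan. Proposition 3.5 gives the required partition.

**Runtime Analysis.** We do not need to compute smallest cells. Instead, we keep a table with at most one cell for each pair $(v,t)$, and with an entry whenever $x(v,t)>0$. Initially every entry is $U$.

Cases 1 and 2 need only bipartite matching. To find $J$, discard terminals one at a time as long as the remaining set cannot be matched into $U$. After either reduction, keep the entries of the surviving pairs with $x(v,t)>0$.

In Case 3, store $\{p_t\}$ for each pair $(p_t,t)$ and give it cost $0$. The cost of any other pair is the size of its stored cell, or $\infty$ if it has none. Then repeat the following round.

1. Compute a minimum-cost plan on the stored pairs. This is a minimum-cost flow problem, solvable in strongly polynomial time [11]. The exchange argument above gives a terminal $t$ satisfying (2). Put $p=p_t$, so that $x(p,t)=w(p)$.
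2. For each pair with $v\neq p$ and $x(v,s)>0$, apply Lemma 3.3 to its stored cell $A$. When $p\in A$, this requires minimizing $|\partial'W|$ over $v\in W\subseteq A\setminus\{p\}$, which is one minimum vertex cut computation.
3. If the first outcome of the lemma holds for all these pairs, contract $pt$ and keep only their cells $A\setminus\{p\}$. Otherwise we have found a $(v,t)$-cell $W$ with $|W|<|A|=c(v,s)\le c(v,t)$. Store it and begin another round.

Every round without a contraction fills or shrinks one of at most $kn$ entries, where $n=|V|$. So a contraction occurs after at most $kn^2$ such rounds. There are at most $n$ reductions in total, which proves the running time. ∎

**Remark.** The argument also applies to digraphs. Let $\partial W$ be the set of out-neighbours of $W$ outside $W$, and use only arcs from free vertices to terminals for matchings and contractions. If every free vertex has paths to all $k$ terminals that are disjoint except at their start, then again $|\partial W|\ge k$ for nonempty $W\subseteq U$. We obtain parts in which every vertex has a directed path to its terminal, as in [7, 3, 5].

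## 4 Upper Bound for Spanning Tree Congestion

Fix integers $k\ge1$ and $m$. The following algorithm takes a connected graph $H$ with $N$ vertices and at most $m$ edges.

**Algorithm $\mathrm{Tree}(H)$.**

1. If $N\le k$, return any spanning tree.
2. Otherwise, if $H$ is $k$-connected, choose a vertex $t_1$ and $k-1$ of its neighbours $t_2,\dots,t_k$. Apply Theorem 1.1 with $w=\deg_H$ and $q_j=2m/k$. Return a spanning tree of each part, together with the edges $t_1t_2,\dots,t_1t_k$.
3. Otherwise, let $Y$ be a minimum vertex cut, and let $X$ be the vertex set of a smallest component of $H-Y$. Return $\mathrm{Tree}(H[X])$ and $\mathrm{Tree}(H-X)$, joined by one edge between $X$ and $Y$.

**Lemma 4.1.** *The algorithm returns, in polynomial time, a spanning tree of congestion at most $2m/k+kN$.*

*Proof.* We use induction on $N$. In Step 1, the congestion is at most $|E(H)|\le N^2\le kN$.

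In Step 2, all degrees are at least $k$, so $2m/k\ge N>w_{\max}$. Also $\sum_jq_j=2m\ge w(V(H))$. Thus Theorem 1.1 applies, and each part has degree sum less than $2m/k+N$. When a tree edge is deleted, the side not containing $t_1$ lies within one part. The congestion of that edge is at most the degree sum of this part.

In Step 3, we have $1\le|Y|<k$ and $|X|\le N/2$. By minimality of $Y$, every vertex of $Y$ has a neighbour in every component of $H-Y$. Hence $H-X$ is connected, and both recursive calls are valid.

At most $k|X|$ edges leave $X$, which bounds the congestion of the joining edge. The cut of any other tree edge consists of its cut within its own piece and some edges leaving $X$. Both pieces have at most $N-|X|$ vertices, so the congestion is at most
$$\frac{2m}{k}+k(N-|X|)+k|X|=\frac{2m}{k}+kN.$$

Finally, Step 3 splits the vertex set, so there are fewer than $2N$ calls. Each takes polynomial time outside its recursive calls. ∎

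**Proof of Theorem 1.2.** If $m<n$, the graph is a tree and the claim is trivial. Otherwise put $d=2m/n$, and choose an integer $k\ge1$ with $k(k-1)\le d\le k(k+1)$. Then $|d/k-k|\le1$, so $(d/k+k)^2\le4d+1$. Lemma 4.1 gives congestion at most
$$n\left(\frac dk+k\right)\le\sqrt{8mn+n^2}\le3\sqrt{mn}.\qquad∎$$

## 5 Lower Bound for Spanning Tree Congestion

We start with an observation. Suppose $H\subseteq B$ are vertex sets, and each vertex of $H$ is adjacent to all other vertices of $B$. Then, for every vertex set $S$, the number of edges leaving $S$ is at least
$$\tfrac12\,|H|\cdot\min\{|B\cap S|,\ |B\setminus S|\}. \tag{3}$$
Indeed, each vertex of $H$ is joined to every vertex of $B$ on the opposite side, and each edge is counted at most twice.

For the construction, put $k=\lceil\sqrt{m/n}\,\rceil$. Since $n\ge12$, we have $k\le\sqrt{n/2}+1\le\sqrt n$. Take three disjoint sets $B_1,B_2,B_3$ of size $n$. For $i\in\{1,3\}$, choose $K_i\subseteq H_i\subseteq B_i$ with $|K_i|=k$ and $|H_i|=k^2$. Join every vertex of $H_i$ to all other vertices of $B_i$, and every vertex of $K_i$ to all of $B_2$.

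**Proof of Theorem 1.3.** The graph is connected. Its number of edges $M$ satisfies
$$m\le k^2n\le k^2(n-1)+2kn\le M\le2k(k+1)n\le6m.$$
The last step uses $\sqrt{m/n}\ge2$, which gives $k\le\frac32\sqrt{m/n}$ and $k+1\le2\sqrt{m/n}$.

Let $\tau$ be any spanning tree. Let $u$ be a centroid of $\tau$, so that every component of $\tau-u$ has at most $3n/2$ vertices. By symmetry, assume $u\notin B_1$.

Every path from $B_1$ to $u$ meets $K_1$, so at most $k$ components of $\tau-u$ meet $B_1$. The vertex set $S$ of one of them therefore has $|S\cap B_1|\ge n/k$. The tree edge from $S$ to $u$ has congestion equal to the number of edges leaving $S$.

**Case 1: $|S\cap B_1|\le n/2$.** Applying (3) to $H_1\subseteq B_1$ gives at least $\frac12k^2\cdot\frac nk=\frac12kn$ edges.

**Case 2: $|S\cap B_1|>n/2$.** Since $|S|\le3n/2$, the set $B_1\cup B_2$ has at least $n/2$ vertices on each side of the cut. Applying (3) to $K_1\subseteq B_1\cup B_2$ gives at least $\frac14kn$ edges.

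In both cases, the congestion is at least $\frac14kn\ge\frac14\sqrt{mn}$. ∎

## 6 Discussion and Open Problems

The partition theorem reduces to one fact: a contraction either preserves a cell or reveals a smaller cell for the terminal being enlarged. Two questions remain.

- The algorithm uses $O(kn^3)$ rounds of flow computations, and we have not tried to optimize it. Can cells be maintained efficiently enough to give a nearly quadratic running time?
- What is the best constant in Theorem 1.2?
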